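\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Braided Zestings without Obstruction Theory]{Braided Zestings of Verlinde Categories without Obstruction Theory}
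\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo, Mora and Rowell classified the braided zestings of the Verlinde modular categories and computed their modular data. We give a short proof that treats all grading groups at once. Three telescoping products give the conditions that a zesting datum must satisfy, and a bicharacter on a lattice realizes every solution. The argument also corrects the classification. In particular, it supplies a missing family of zestings in type $D_n$ with $n$ even.
\end{abstract}

\maketitle

\section{Introduction}

A simple Lie algebra $\mfg$ and a positive integer $k$ determine a pseudo-unitary modular category $\cC(\mfg,k)$, the \emph{Verlinde category} at level $k$; see \cite{BK}. Its universal grading group is cyclic, except in type $D_n$ with $n$ even, where it is the Klein four group.

\emph{Braided zesting} \cite{zesting} uses such a grading to produce new categories. The tensor product is modified by a 2-cocycle $\lambda$ with values in the invertible objects of degree zero. The associator and the braiding are then rescaled by cochains $\omega$ and $t$, which must satisfy three equations. The main result of Galindo, Mora and Rowell \cite[Theorems 5.5 and 5.6, Corollary 5.12, Theorem 5.13]{GMR} lists the solutions for the universal grading of $\cC(\mfg,k)$, together with the new $S$- and $T$-matrices. Their proof takes the cyclic case from the obstruction theory of \cite{zesting}. For the Klein group it evaluates a sequence of obstructions on representative cochains, with separate calculations in the Tannakian and super-Tannakian cases. The modular data are obtained from the theory of ribbon zesting, which Delaney and McPhail-Snyder have since streamlined \cite[Appendix A]{DM}.

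There is another route when all invertible objects have degree zero. Delaney, Galindo, Plavnik, Rowell and Zhang \cite[Section 3.1]{CFP} relate zestings in that case to pointed minimal modular extensions of a symmetric category. Nikshych \cite{Nik} computed the group of these extensions, using the extension theory of \cite{DN} and a Pontryagin--Whitehead obstruction in the fourth abelian cohomology group.

In this article we solve the three equations directly. Let $e_1,\dots,e_r$ be a basis of the grading group, with orders $N_1,\dots,N_r$, so that the class of $\lambda$ is given by invertible objects $h_1,\dots,h_r$. We show that the numbers $u_i=t(e_i,e_i)$ and $\beta_{ij}=t(e_i,e_j)t(e_j,e_i)$ determine the zesting, and that apart from the evident relations they are subject only to
\[
u_i^{N_i^2}=\theta_{h_i},\qquad \beta_{ij}^{N_i}=\langle e_j,h_i\rangle .
\]
No obstruction class is defined, and the proof has no division into cases. The modular data follow because zesting does not change the quantum trace. The only cohomological inputs are two classical facts about ordinary and abelian 3-cocycles, and they are needed only for uniqueness.

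The two devices we use are familiar when $\lambda$ is trivial. Taking a product over a cyclic subgroup is the usual way to detect a cohomology class on it. Our representatives are modelled on Quinn's formula for abelian 3-cocycles \cite{Quinn}, in the form given by Braunling \cite{Braunling}, who lifts a quadratic form to a bilinear form on a free abelian group. We observe that the same formula gives all zesting data once the bilinear form is allowed to be non-trivial on the lattice of relations.

The classification in \cite{GMR} is not correct exactly as printed, and what we prove is its corrected form, for every type and every level. The main change is in the Tannakian case of type $D_n$ with $n$ even, where the list has $64$ members rather than $32$. Example \ref{ex:missing} checks one of the missing members by hand, and Remark \ref{rem:compare} records the other changes. References to \cite{GMR} are to its arXiv text.

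The paper is organized as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:zesting} defines zesting data and derives the zested modular data. Section \ref{sec:computing} solves the zesting equations, and Section \ref{sec:verlinde} applies the solution to Verlinde categories.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$ and write $\zeta_n=e^{2\pi\ii/n}$. Our reference for fusion categories is \cite{EGNO}.

\subsection{Pseudo-unitary categories and their modular data}

A fusion category is \emph{pseudo-unitary} if its global and Frobenius--Perron dimensions agree. It then has a unique spherical structure for which the dimension $d_X$ of each object is its Frobenius--Perron dimension \cite[Proposition 8.23]{ENO}. We always use this structure. A faithfully graded fusion category is pseudo-unitary whenever its trivial component is \cite[Proposition 2.6]{BJ}.

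Decomposing an object $V$ into simple objects shows that the quantum trace of $f\colon V\to V$ is
\begin{equation}\label{eq:trace}
\Tr(f)=\sum_{Z\in\Irr}d_Z\operatorname{tr}\big(f\circ-\colon\Hom(Z,V)\to\Hom(Z,V)\big).
\end{equation}
If the category is braided, its twists and modular data are given by
\begin{equation}\label{eq:ST}
s_{X,Y}=\Tr(c_{Y,X}\circ c_{X,Y}),\qquad \theta_Xd_X=\Tr(c_{X,X}),\qquad T_{X,X}=\theta_X^{-1}
\end{equation}
for simple $X,Y$; see \cite[Sections 8.10 and 8.13]{EGNO}. It is modular if and only if the unit is its only transparent simple object \cite[Section 8.20]{EGNO}.

\subsection{The universal grading}

From now on $\cB$ is a pseudo-unitary modular category and $A$ is its group of invertible objects, with the quadratic form $q(g)=\theta_g$. We write the character group $G=\widehat A$ additively and denote the pairing by $\langle x,g\rangle$. The \emph{degree} $|X|\in G$ of a simple object is defined by
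\[
c_{g,X}\circ c_{X,g}=\langle |X|,g\rangle\id_{X\otimes g},\qquad g\in A.
\]
This is the universal grading of $\cB$. The trivial component $\cB_0$ and the pointed part $\cB_{\mathrm{pt}}$ are each other's centralizers \cite[Section 6]{GN}.

Let $A_0\subset A$ be the subgroup of objects of degree zero. It generates a symmetric category, and $q$ restricts to a homomorphism $A_0\to\{\pm1\}$. This category can be presented with trivial associator and with braiding given by any symmetric bicharacter
\[
c\colon A_0\times A_0\to\{\pm1\}\quad\text{such that}\quad c(h,h)=q(h).
\]
We fix such a presentation.

\section{Zesting data and modular data}\label{sec:zesting}

\subsection{Associative and braided zesting data}

All cochains on $G$ are multiplicative and normalized, and $d$ is the usual differential.

\begin{definition}[{\cite{zesting}, \cite[Definitions 3.3 and 3.8]{GMR}}]
An \emph{associative zesting datum} is a pair $(\lambda,\omega)\in Z^2(G,A_0)\times C^3(G,\C^*)$ such that
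\begin{equation}\label{Z1}
d\omega(x,y,z,v)=c\big(\lambda(x,y),\lambda(z,v)\big).\tag{Z1}
\end{equation}
A \emph{braided zesting datum} is a triple $(\lambda,\omega,t)$ in which, moreover, $\lambda$ is symmetric and $t\in C^2(G,\C^*)$ satisfies
\begin{align}
\frac{\omega(x,y,z)\,\omega(y,z,x)}{\omega(y,x,z)}&=\frac{t(x,y)\,t(x,z)}{t(x,y+z)},\tag{Z2}\label{Z2}\\
\langle z,\lambda(x,y)\rangle&=\frac{\omega(x,y,z)\,\omega(z,x,y)}{\omega(x,z,y)}\cdot\frac{t(x,z)\,t(y,z)}{t(x+y,z)}.\tag{Z3}\label{Z3}
\end{align}
\end{definition}

Put $\beta(x,y)=t(x,y)t(y,x)$. The first fraction in \eqref{Z3} is the left side of \eqref{Z2} at $(z,x,y)$. Hence, given \eqref{Z2}, condition \eqref{Z3} is equivalent to
\begin{equation}\label{Z4}
\langle z,\lambda(x,y)\rangle=\frac{\beta(x,z)\,\beta(y,z)}{\beta(x+y,z)}.\tag{Z3$'$}
\end{equation}

A datum can be changed by cochains $\psi\in C^1(G,A_0)$ and $\kappa\in C^2(G,\C^*)$ as follows:
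\begin{equation}\label{eq:move}
\begin{aligned}
\lambda'&=\lambda\,d\psi,\\
\omega'(x,y,z)&=\omega(x,y,z)\,c\big(\lambda(x,y),\psi(z)\big)\,c\big(\psi(x),\lambda'(y,z)\big)\,d\kappa(x,y,z)^{-1},\\
t'(x,y)&=t(x,y)\,c\big(\psi(x),\psi(y)\big)\,\langle y,\psi(x)\rangle\,\kappa(x,y)\,\kappa(y,x)^{-1}.
\end{aligned}
\end{equation}

\begin{lemma}
The change \eqref{eq:move} takes zesting data to zesting data.
\end{lemma}

\begin{proof}
The factors containing $\kappa$ cancel from all three equations, so let $\kappa=1$. By the Leibniz rule, $d\omega$ is multiplied by $c(\lambda(x,y),d\psi(z,v))\,c(d\psi(x,y),\lambda'(z,v))$, and so is the right side of \eqref{Z1}. Both sides of \eqref{Z2} are multiplied by $c(\psi(x),d\psi(y,z))$. Finally, $\beta(x,y)$ is multiplied by $\langle y,\psi(x)\rangle\langle x,\psi(y)\rangle$, so both sides of \eqref{Z4} are multiplied by $\langle z,d\psi(x,y)\rangle$.
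\end{proof}

\begin{definition}
Two zesting data, associative or braided, are \emph{equivalent} if they are related by changes \eqref{eq:move}. They are \emph{strictly equivalent} if they are related by a change with $\psi=1$.
\end{definition}

\begin{remark}\label{rem:equiv}
The lists in \cite{GMR} choose one $\lambda$ in each cohomology class and enumerate the strict classes over it. We will determine both the strict classes and the equivalences among them. The factor $\langle y,\psi(x)\rangle$ is absent from \cite[Definition 3.9]{GMR}, but it is needed. Without it $\beta$ does not change, and \eqref{Z4} then forces $d\psi=1$.
\end{remark}

When $\lambda=1$, associative zesting data are 3-cocycles and braided zesting data are abelian 3-cocycles. We use two classical facts about them.
\begin{itemize}
\item[(H1)] If $G$ is cyclic with generator $e$, a 3-cocycle $\omega$ with $\prod_{y\in G}\omega(e,y,e)=1$ is a coboundary; see \cite[Example 2.6.4]{EGNO}.
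\item[(H2)] For an abelian 3-cocycle $(\omega,t)$, the function $x\mapsto t(x,x)$ is a quadratic form with associated bicharacter $\beta$. If this form is trivial, then $(\omega,t)$ is an abelian coboundary, that is, strictly equivalent to $(1,1)$; see \cite{EM} or \cite[Section 8.4]{EGNO}.
\end{itemize}

\subsection{The zested modular data}

A braided zesting datum defines a $G$-graded braided fusion category $\cB^\lambda$, the \emph{zesting} of $\cB$ \cite{zesting}. It has the same underlying abelian category as $\cB$ and the same trivial component. For $X,Y$ of degrees $x,y$, its tensor product and braiding are
\[
X\otimes^\lambda Y=X\otimes Y\otimes\lambda(x,y),\qquad c^\lambda_{X,Y}=t(x,y)\,c_{X,Y}\otimes\id_{\lambda(x,y)}.
\]
Conditions \eqref{Z1}--\eqref{Z3} are its pentagon and hexagon axioms. We will not need formulas for its associator or its duality.

\begin{proposition}\label{prop:modular}
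The category $\cB^\lambda$ is pseudo-unitary. For simple objects $X,Y$ of degrees $x,y$ we have
\[
s^\lambda_{X,Y}=\beta(x,y)\,s_{X,Y},\qquad T^\lambda_{X,X}=t(x,x)^{-1}\,T_{X,X}.
\]
Its transparent simple objects are the $g\in A$ with $\beta(|g|,y)\langle y,g\rangle=1$ for all $y\in G$. In particular, $\cB^\lambda$ is modular if $A_0=A$.
\end{proposition}

\begin{proof}
The trivial component $\cB_0$ is pseudo-unitary, hence so is $\cB^\lambda$. The function $X\mapsto d_X$ is positive and multiplicative for $\otimes^\lambda$, so it is also the Frobenius--Perron dimension of $\cB^\lambda$. By \eqref{eq:trace} the two categories have the same quantum trace. Since $\Tr(f\otimes\id_h)=\Tr(f)$ for invertible $h$, the formulas follow from \eqref{eq:ST}.

Double braidings are multiplied by $\beta(x,y)$, and $\beta(x,0)=1$. A transparent simple object of $\cB^\lambda$ therefore centralizes $\cB_0$ in $\cB$, so it is some $g\in A$. The zested double braiding of $g$ with an object of degree $y$ is $\beta(|g|,y)\langle y,g\rangle$.
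\end{proof}

\section{Computing the braided zestings}\label{sec:computing}

\subsection{Arbitrary grading groups}

Write $G=G_1\oplus\dots\oplus G_r$, where $G_i$ is cyclic of order $N_i\ge2$ with generator $e_i$. For $x\in G$, let $\tilde x=(x_1,\dots,x_r)\in\Z^r$ be its coordinate vector, with $0\le x_i<N_i$. Let $\delta_i(x,y)=\lfloor(x_i+y_i)/N_i\rfloor$ be the carry in the $i$th place.

To a symmetric $\lambda\in Z^2(G,A_0)$ we attach the elements
\[
h_i=\prod_{y\in G_i}\lambda(e_i,y)\in A_0 .
\]
Every $h=(h_1,\dots,h_r)\in A_0^r$ arises in this way, from the \emph{standard cocycle}
\[
\lambda_h(x,y)=\prod_ih_i^{\delta_i(x,y)}.
\]
Moreover, any symmetric $\lambda$ with invariants $h$ satisfies
\begin{equation}\label{eq:standard}
\lambda_h=\lambda\,d\psi\quad\text{for some $\psi$ with }\psi(e_1)=\dots=\psi(e_r)=1.
\end{equation}
Indeed, in the abelian extension of $G$ by $A_0$ defined by $\lambda$, the element $(e_i,1)$ has $N_i$th power $(0,h_i)$, and we define $\psi$ by $\prod_i(e_i,1)^{x_i}=(x,\psi(x))$.

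\begin{theorem}\label{thm:general}
Fix a symmetric $\lambda\in Z^2(G,A_0)$. The parameters
\[
u_i=t(e_i,e_i),\qquad \beta_{ij}=\beta(e_i,e_j)
\]
identify the strict classes of braided zesting data $(\lambda,\omega,t)$ with the families of non-zero complex numbers satisfying $\beta_{ij}=\beta_{ji}$, $\beta_{ii}=u_i^2$ and
\begin{equation}\label{eq:main}
u_i^{N_i^2}=q(h_i),\qquad \beta_{ij}^{N_i}=\langle e_j,h_i\rangle\qquad(1\le i,j\le r).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the relations hold.} Evaluate \eqref{Z1} at $(e_i,y,z,e_i)$, \eqref{Z2} at $(e_i,e_i,y)$, and \eqref{Z4} at $(e_i,y,e_j)$:
\begin{align*}
c\big(\lambda(e_i,y),\lambda(z,e_i)\big)&=\omega(e_i,y+z,e_i)\,\frac{\omega(y,z,e_i)}{\omega(e_i+y,z,e_i)}\,\frac{\omega(e_i,y,z)}{\omega(e_i,y,z+e_i)},\\
\omega(e_i,y,e_i)&=u_i\,\frac{t(e_i,y)}{t(e_i,e_i+y)},\\
\langle e_j,\lambda(e_i,y)\rangle&=\beta_{ij}\,\frac{\beta(y,e_j)}{\beta(e_i+y,e_j)}.
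\end{align*}
Multiply the first equation over $y,z\in G_i$ and the other two over $y\in G_i$. Every fraction telescopes to $1$. With $W_i=\prod_{y\in G_i}\omega(e_i,y,e_i)$, what remains is
\begin{equation}\label{eq:telescope}
q(h_i)=W_i^{N_i},\qquad W_i=u_i^{N_i},\qquad \langle e_j,h_i\rangle=\beta_{ij}^{N_i}.
\end{equation}
This gives \eqref{eq:main}.

\emph{Step 2: the parameters determine the strict class.} Strict equivalence does not change $t(x,x)$ or $\beta$. Conversely, if two data have the same $\lambda$, the quotient of their pairs $(\omega,t)$ is an abelian 3-cocycle. If they also have the same parameters, its quadratic form is $1$ on each $e_i$ and its bicharacter is $1$ on each pair $(e_i,e_j)$. The form is then trivial, and (H2) applies.

\emph{Step 3: every solution occurs.} A change \eqref{eq:move} with all $\psi(e_i)=1$ preserves the parameters, so by \eqref{eq:standard} we may assume $\lambda=\lambda_h$. Choose $B_{ij}\in\C^*$ with
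\begin{equation}\label{eq:B}
B_{ii}=u_i,\qquad B_{ij}B_{ji}=\beta_{ij},\qquad B_{ij}^{N_iN_j}=c(h_i,h_j).
\end{equation}
For $i=j$ these conditions are consistent by hypothesis. For $i>j$, take any root $B_{ij}$ of the last equation and put $B_{ji}=\beta_{ij}/B_{ij}$. Then $B_{ji}$ also satisfies the last equation, because $\beta_{ij}^{N_iN_j}=\langle N_je_j,h_i\rangle=1$ and $c$ is symmetric with values $\pm1$.

Let $B(a,b)=\prod_{i,j}B_{ij}^{a_ib_j}$, a bicharacter on $\Z^r$, and let $D(x,y)=\tilde x+\tilde y-\widetilde{x+y}$. Thus $D$ is a symmetric 2-cocycle with values in $\Z^r$, whose $i$th coordinate is $N_i\delta_i(x,y)$. Define
\begin{equation}\label{eq:formula}
t(x,y)=B(\tilde x,\tilde y),\qquad \omega(x,y,z)=B\big(\tilde x,D(y,z)\big).
\end{equation}
This $t$ has the required parameters. The cocycle identity for $D$ and \eqref{eq:B} give
\begin{align*}
d\omega(x,y,z,v)&=B\big(\tilde y-\widetilde{x+y},D(z,v)\big)\,B\big(\tilde x,D(y+z,v)-D(y,z+v)+D(y,z)\big)\\
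&=B\big(D(x,y),D(z,v)\big)=\prod_{i,j}c(h_i,h_j)^{\delta_i(x,y)\delta_j(z,v)},
\end{align*}
which is \eqref{Z1}. Both sides of \eqref{Z2} equal $\omega(x,y,z)$: the left side because $D$ is symmetric, and the right side because $B$ is a bicharacter. Finally, $\beta(x,z)=\prod_{i,j}\beta_{ij}^{x_iz_j}$, so the right side of \eqref{Z4} is
\[
\prod_{i,j}\beta_{ij}^{N_i\delta_i(x,y)z_j}=\prod_{i,j}\langle e_j,h_i\rangle^{\delta_i(x,y)z_j}=\langle z,\lambda_h(x,y)\rangle.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:equiv}
Two braided zesting data are equivalent if and only if there are $f_1,\dots,f_r\in A_0$ such that their parameters satisfy
\[
u_i'=u_i\,q(f_i)\,\langle e_i,f_i\rangle,\qquad \beta_{ij}'=\beta_{ij}\,\langle e_j,f_i\rangle\,\langle e_i,f_j\rangle .
\]
\end{corollary}

\begin{proof}
These formulas define an action of $A_0^r$, and they give the effect of \eqref{eq:move} with $f_i=\psi(e_i)$. It remains to see that data with equal parameters are equivalent. By \eqref{eq:main} they have the same $h$, since the characters $e_j$ separate the points of $A$. Use \eqref{eq:standard} to replace both cocycles by $\lambda_h$, and apply the theorem.
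\end{proof}

\subsection{Cyclic grading groups}

Let $r=1$ and drop the indices. Every 2-cocycle is now symmetric, since a central extension of a cyclic group is abelian. So $h$ and $W=\prod_y\omega(e,y,e)$ are defined for every associative zesting datum.

\begin{corollary}\label{cor:cyclic}
Associative zesting data are classified up to equivalence by the pairs $(h,W)\in A_0\times\C^*$ with $W^N=q(h)$. Such a datum extends to a braided one if and only if $W^2=\langle e,h\rangle$. The strict classes of its extensions then correspond to the $N$ solutions of $u^N=W$.
\end{corollary}

\begin{proof}
A change \eqref{eq:move} multiplies $h$ by $\psi(e)^N=1$ and $W$ by $c(h,\psi(e))^2=1$. By (H1), data with the same $\lambda$ and $W$ are strictly equivalent, so by \eqref{eq:standard} data with the same $(h,W)$ are equivalent. Step 1 derived $W^N=q(h)$ from \eqref{Z1} alone. Conversely, if $W^N=q(h)$ and $u^N=W$, then \eqref{eq:formula} gives $\omega(x,y,z)=W^{x\delta(y,z)}$, and our verification of \eqref{Z1} used only $u^{N^2}=q(h)$. The remaining claims are Theorem \ref{thm:general}, since a braided datum has $W=u^N$ by \eqref{eq:telescope}.
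\end{proof}

\section{Verlinde categories}\label{sec:verlinde}

\subsection{Invertible objects and gradings}

We number the simple roots $\alpha_j$ and fundamental weights $\varpi_j$ as in \cite{Bourbaki}, and normalize the inner product so that long roots have square length $2$. The simple objects of $\cC(\mfg,k)$ are the dominant weights $X=\sum_j\mu_j\varpi_j$ of level at most $k$. Their twists are $\theta_X=\exp\big(\pi\ii(X,X+2\rho)/(k+h^\vee)\big)$, where $\rho$ is the half-sum of the positive roots and $h^\vee$ is the dual Coxeter number \cite[Section 3.3]{BK}.

Suppose $(\mfg,k)\ne(E_8,2)$. By \cite{Fuchs} and \cite[Theorem 3 and Lemma 4]{Sawin}, the group $A$ is isomorphic to the center of the simply connected group. Its non-trivial elements are the weights $k\varpi$, where $\varpi=\varpi_j$ and $\alpha_j$ is a long root with coefficient $1$ in the highest root, and
\begin{equation}\label{eq:degree}
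\langle|X|,k\varpi\rangle=e^{2\pi\ii(\varpi,X)}.
\end{equation}
For such $\varpi$ we have $(\varpi,\alpha)\in\{0,1\}$ for every positive root $\alpha$. Hence $(\varpi,2\rho)=\sum_{\alpha>0}(\varpi,\alpha)^2=h^\vee(\varpi,\varpi)$, and
\begin{equation}\label{eq:twist}
q(k\varpi)=e^{\pi\ii k(\varpi,\varpi)}.
\end{equation}
In types $E_8$, $F_4$ and $G_2$ the center is trivial and there is nothing to classify.

\subsubsection*{The cyclic types}
Table \ref{table} gives a generator $g=k\varpi$ of $A$, its order $N$, and the integer $p=N(\varpi,\varpi)$. Identify $G$ with $\Z/N$ by $\langle e,g\rangle=\zeta_N$. Then $|X|\equiv N(\varpi,X)$ by \eqref{eq:degree}, and these inner products are read from the plates of \cite{Bourbaki}. In particular $|g|\equiv kp$, while $q(g^j)=\zeta_{2N}^{kpj^2}$ by \eqref{eq:twist}. Put
\[
m=\gcd(N,kp),\qquad \epsilon=\frac{kp}{m}\cdot\frac Nm\bmod 2\ \in\{0,1\}.
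\]
Then $A_0$ has order $m$, it is generated by $g^{N/m}$, and $q(g^{N/m})=(-1)^\epsilon$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{lllllll}
\toprule
Type & $\varpi$ & $N$ & $p$ & $|X|\bmod N$ & $m$ & $\epsilon=1$ exactly when\\
\midrule
$A_n$ & $\varpi_1$ & $n+1$ & $n$ & $-\sum_jj\mu_j$ & $\gcd(N,k)$ & $n$, $k/m$, $N/m$ are odd\\
$B_n$ & $\varpi_1$ & $2$ & $2$ & $\mu_n$ & $2$ & $k$ is odd\\
$C_n$ & $\varpi_n$ & $2$ & $n$ & $\sum_jj\mu_j$ & $\gcd(2,kn)$ & $kn\equiv2\bmod4$\\
$D_n$, $n$ odd & $\varpi_n$ & $4$ & $n$ & $2\sigma+(n-2)\mu_{n-1}+n\mu_n$ & $\gcd(4,k)$ & $k\equiv4\bmod8$\\
$E_6$ & $\varpi_1$ & $3$ & $4$ & $\mu_1+2\mu_3+\mu_5+2\mu_6$ & $\gcd(3,k)$ & never\\
$E_7$ & $\varpi_7$ & $2$ & $3$ & $\mu_2+\mu_5+\mu_7$ & $\gcd(2,k)$ & $k\equiv2\bmod4$\\
\bottomrule
\end{tabular}
\medskip
\caption{The cyclic types. Here $\sigma=\sum_{j\le n-2}j\mu_j$.}\label{table}
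\end{table}

The exceptional category $\cC(E_8,2)$ is an Ising category \cite{Sawin2}. We count it among the cyclic types, with $N=m=2$, $\epsilon=1$, and the non-invertible simple object in degree $1$.

\subsubsection*{Type $D_n$ with $n=2s$}
Here $A\cong\Z/2\times\Z/2$ is generated by $g_1=k\varpi_{n-1}$ and $g_2=k\varpi_n$. Let $e_1,e_2$ be the dual basis of $G$. By \eqref{eq:degree},
\begin{equation}\label{eq:Ddegree}
|X|=\big(\sigma+s\mu_{n-1}+(s-1)\mu_n,\ \sigma+(s-1)\mu_{n-1}+s\mu_n\big)\bmod2 .
\end{equation}
Thus $|g_1|=k(s,s-1)$ and $|g_2|=k(s-1,s)$. If $k$ is odd, then $A_0$ is trivial. If $k$ is even, then $A_0=A$, and $q(g_1)=q(g_2)=(-1)^{kn/4}$ by \eqref{eq:twist}. In that case we choose $c$ with $c(g_1,g_2)=1$, as in \cite{GMR}.

\subsection{The zestings and their modular data}

By \eqref{eq:standard}, every braided zesting datum is equivalent to one with a standard cocycle, so it suffices to list those.

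\begin{theorem}\label{thm:cyclic}
Let $\cC(\mfg,k)$ be of cyclic type. Represent degrees by integers in $\{0,\dots,N-1\}$, and let $\epsilon_a\in\{0,1\}$ be the parity of $a\epsilon$.
\begin{enumerate}
\item The equivalence classes of associative zesting data correspond to the pairs $(a,b)$ with $0\le a<m$ and $0\le b<N$. They are represented by
\[
\lambda(x,y)=g^{(aN/m)\delta(x,y)},\qquad \omega(x,y,z)=\zeta_{2N}^{(\epsilon_a+2b)\,x\,\delta(y,z)}.
\]
\item The pair $(a,b)$ extends to a braided zesting datum if and only if
\begin{equation}\label{eq:congruence}
aN/m\equiv\epsilon_a+2b\pmod N.
\end{equation}
It then has exactly $N$ extensions up to strict equivalence, namely
\[
t(x,y)=\gamma^{-xy},\qquad\text{where }\gamma^N=\zeta_{2N}^{-(\epsilon_a+2b)}.
\]
Two of them are equivalent if and only if $\gamma'/\gamma$ is a power of $(-1)^\epsilon\zeta_m$.
\item If $X,Y$ have degrees $x,y$, as given in Table \ref{table}, the zested modular data are
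\[
s^\lambda_{X,Y}=\gamma^{-2xy}s_{X,Y},\qquad T^\lambda_{X,X}=\gamma^{x^2}T_{X,X}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The elements of $A_0$ are $h=g^{aN/m}$, with $q(h)=(-1)^{\epsilon_a}$ and $\langle e,h\rangle=\zeta_N^{aN/m}$. The solutions of $W^N=q(h)$ are $W=\zeta_{2N}^{\epsilon_a+2b}$, and the equation $W^2=\langle e,h\rangle$ is \eqref{eq:congruence}. So (1) and (2) follow from Corollaries \ref{cor:cyclic} and \ref{cor:equiv}, with $u=\gamma^{-1}$ and the representatives \eqref{eq:formula}. Part (3) is Proposition \ref{prop:modular}.
\end{proof}

\begin{theorem}\label{thm:klein}
Let $\mfg$ be of type $D_n$ with $n$ even. The strict classes of braided zesting data with standard cocycle correspond to the triples $(m_1,m_2,l)\in\Z/8\times\Z/8\times\Z/4$ that satisfy the condition below. Two triples give equivalent data if and only if their difference lies in the subgroup generated by the last column.
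\begin{center}\upshape\small
\begin{tabular}{llll}
\toprule
Level & Condition & Number & Equivalences\\
\midrule
$k$ odd & $m_1,m_2,l$ even & $32$ & $(0,0,0)$\\
$k$ even, $kn/4$ even & $m_1,m_2$ even & $64$ & $(4,0,0),\ (0,4,0),\ (0,0,2)$\\
$k$ even, $kn/4$ odd & $l$ even & $128$ & $(4,0,2),\ (0,4,2)$\\
\bottomrule
\end{tabular}
\end{center}
Representatives are
\begin{align*}
\lambda(x,y)&=(g_1^{m_1}g_2^{l})^{x_1y_1}(g_1^{l}g_2^{m_2})^{x_2y_2},\\
\omega(x,y,z)&=\zeta_4^{\,m_1x_1y_1z_1+m_2x_2y_2z_2+2lx_1y_2z_2},\\
t(x,y)&=\zeta_8^{\,m_1x_1y_1+m_2x_2y_2+2lx_1y_2}.
\end{align*}
If $X,Y$ have degrees $x,y\in\{0,1\}^2$, as given in \eqref{eq:Ddegree}, the zested modular data are
\begin{align*}
s^\lambda_{X,Y}&=\zeta_4^{\,m_1x_1y_1+m_2x_2y_2+l(x_1y_2+x_2y_1)}\,s_{X,Y},\\
T^\lambda_{X,X}&=\zeta_8^{-(m_1x_1+m_2x_2+2lx_1x_2)}\,T_{X,X}.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:main} we may write $u_i=\zeta_8^{m_i}$ and $\beta_{12}=\zeta_4^{l}$. The equations $\beta_{ij}^2=\langle e_j,h_i\rangle$ say exactly that
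\[
h_1=g_1^{m_1}g_2^{l},\qquad h_2=g_1^{l}g_2^{m_2}.
\]
The remaining conditions are $h_i\in A_0$ and $(-1)^{m_i}=q(h_i)$. For odd $k$ they say that $m_1,m_2,l$ are even. For even $k$ they say that $m_i\equiv(m_i+l)\,kn/4\pmod2$. This gives the three rows. In each row $c(h_1,h_2)=1$, so we may take $B_{21}=1$ and $B_{12}=\zeta_4^l$ in \eqref{eq:formula}, which gives the representatives. Proposition \ref{prop:modular} gives the modular data.

For even $k$, apply Corollary \ref{cor:equiv} with $(f_1,f_2)=(g_1,1)$ and $(g_2,1)$. These add $(4+kn,0,0)$ and $(kn,0,2)$ to the triple. Together with the two symmetric choices, they give the last column.
\end{proof}

\subsection{Examples and comparison with the earlier lists}

\begin{example}
Outside type $A$, the solutions $(a,b)$ of \eqref{eq:congruence} for $m>1$ are as follows.
\begin{center}\small
\begin{tabular}{lll}
\toprule
$(N,m)$ & Always & In addition, if $\epsilon=1$\\
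\midrule
$(2,2)$ & $(0,0),(0,1)$ & $(1,0),(1,1)$\\
$(3,3)$ & $(0,0),(1,2),(2,1)$ & \\
$(4,2)$ & $(0,0),(0,2),(1,1),(1,3)$ & \\
$(4,4)$ & $(0,0),(0,2),(2,1),(2,3)$ & $(1,0),(1,2),(3,1),(3,3)$\\
\bottomrule
\end{tabular}
\end{center}
When $m<N$ a zesting need not be modular, and Proposition \ref{prop:modular} decides whether it is. For instance, for $\cC(\mathfrak{sl}_2,1)$ and $(a,b)=(0,1)$ we have $\gamma^2=-1$, and every entry of $s^\lambda$ equals $1$.
\end{example}

\begin{example}\label{ex:missing}
Take type $D_n$ with $4\mid n$ and $k$ even, so that $q$ and $c$ are trivial. According to \cite[Proposition 4.4 and Corollary 5.12]{GMR}, only the trivial class of $\lambda$ admits a braided zesting. However, the triple $(0,0,1)$ gives
\[
\lambda(x,y)=g_2^{x_1y_1}g_1^{x_2y_2},\qquad \omega(x,y,z)=(-1)^{x_1y_2z_2},\qquad t(x,y)=\ii^{\,x_1y_2}.
\]
This datum can be checked directly. The cochain $\omega$ is trilinear, hence a cocycle. Both sides of \eqref{Z2} equal $(-1)^{x_1y_2z_2}$, and both sides of \eqref{Z3} equal $(-1)^{z_1x_2y_2+z_2x_1y_1}$. The last expression also appears in the proof of \cite[Proposition 4.4]{GMR}. There it is read as a character in $x$, whereas \eqref{Z3} calls for a character in $z$.

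The resulting category is modular. For $k\ge4$ it is not equivalent to any zesting with $\lambda=1$, because in those every simple object is self-dual. Indeed, $X=\varpi_1$ has degree $(1,1)$, so $X\otimes^\lambda X=X\otimes X\otimes g_1g_2$, where $g_1g_2=k\varpi_1$. The constituents of $X\otimes X$ are $0$, $\varpi_2$ and $2\varpi_1$. Hence $X\otimes^\lambda X$ does not contain the unit.
\end{example}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:cyclic} corresponds to \cite[Theorems 5.5 and 5.6]{GMR}, with the same parameters $(a,b,\gamma)$. The 3-cochain used there has $z\,\delta(x,y)$ in place of $x\,\delta(y,z)$; it has the same $W$, so it is strictly equivalent to ours. The part of Theorem \ref{thm:klein} with $l$ even corresponds to \cite[Corollary 5.12 and Theorem 5.13]{GMR}, whose third parameter is $l/2$. Besides Remark \ref{rem:equiv} and Example \ref{ex:missing}, our statements differ from those of \cite{GMR} in the following places.
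\begin{enumerate}
\item In type $C_n$, both $m$ and $\epsilon$ depend on the product $kn$, whereas Tables 8 and 10 there use $k$ and $n$ separately. As a check, our rows for $B_2$ and $C_2$ agree.
\item In type $D_n$ with $n$ and $k$ even, the super-Tannakian case requires $k\equiv2\pmod4$ as well as $n\equiv2\pmod 4$. This agrees with Table 5 there, but not with Table 15.
\item The solution $(a,b)=(0,1)$ for $N=2$ is missing from Table 10. In type $D_n$ with $n$ odd, the factor $j$ in $\sigma$ is missing from Tables 6, 11 and 12.
\item The exponents in Tables 11 and 12 should be $x^2$ and $xy$, with each degree reduced modulo $N$ before multiplying. In Theorem 5.13, the term in $x_1x_2$ is missing from the first formula for $T^\lambda$, and $m_1,m_2$ should range over $\Z/8$.
\end{enumerate}
\end{remark}

\end{document}
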